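\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\title{\huge Perfect Omniscience and Perfect Secrecy by Delaying and Adding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a pairwise independent network, each pair of terminals holds its own string of random bits. A given set of terminals, helped by the rest, must use public communication to agree on a key that is exactly uniform and exactly independent of that communication. Nitinawarat and Narayan determined the best rate of such a key and showed that linear noninteractive communication attains it.

We give a short, self-contained proof of their theorem. The code is one formula: each terminal cuts its bits into packets and broadcasts sums of delayed packets. Its verification is one count of residue classes, which shows that a receiver can always read off another bit. No random code, extension field, or theorem on flows, matchings or tree packing is used.
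\end{abstract}

\section{Introduction}

Let $\mathcal{M}=\{1,\ldots,m\}$ be a set of terminals in which each pair $i,j$ receives $e_{ij}$ common random bits per unit time, independently of the other pairs. The terminals may talk over a noiseless public channel. Those in a set $A\subseteq\mathcal{M}$ want a \emph{perfect secret key} (SK): a uniform random variable that each of them can compute without error and that is independent of everything said. This is the pairwise independent network (PIN) model. Nitinawarat and Narayan \cite[Theorem~1]{NN} proved that the largest key rate is the total source rate minus the least rate of linear communication from which every terminal in $A$ can recover the whole source. They also showed that this least rate is the value of a linear program. Their theorem is the subject of this paper; their further results on Steiner tree packing are not treated.

The converse part goes back to Csisz\'ar and Narayan \cite{CN}. The substance of the theorem is that a single linear code meets the bound, without error, for all the receivers at once. We know of two general ways to prove this. The proof in \cite{NN} draws the encoding matrices at random, sorts the possible null vectors by support, and applies a union bound at rates slightly above the optimum. The proofs in the literature on cooperative data exchange \cite{CW,Mil} split the source into packets, build an auxiliary multicast network, and invoke linear network coding over a large enough field. When $A=\mathcal{M}$, one may instead use the Nash-Williams--Tutte theorem on spanning trees \cite{NN}. Chan \cite{Chan} extended perfect SK generation to finite linear sources, and Mukherjee, Chatterjee and Sethi \cite{MCS} recently gave explicit schemes for particular hypergraphs.

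Our proof has no step in which a good code is shown to exist. First, we write the code down: with $N$ packets in all, message $s$ is the sum of its sender's packets, packet $p$ being delayed by $pN^s$ positions. Second, we run the obvious decoder. If a receiver has $k$ unfinished packets, a constraint of the linear program says that at least $k$ messages involve them. The delays ensure that the next unknown bits of these packets collide in at most $k-1$ messages. So some message yields a new bit. This is the entire proof of recoverability.

Several ingredients are borrowed. Solving delayed sums by back-substitution is known as zigzag decoding \cite{GK}. Sung and Gong \cite{SG} used it for storage codes in which one encoder holds all the packets; see also \cite{FYX}. Rapidly growing exponents are an old substitute for generic coefficients. They appear in the zero-error network codes of Ho, Jaggi, Vyetrenko and Xia \cite{HJVX} and in superregular matrices \cite{ANP}, where correctness is proved by expanding determinants. Packet splitting is as in \cite{CW,Mil}. Our key is the coset index of \cite{YN,NN} written in coordinates (cf.\ \cite{MCS}). Our converse is the argument of \cite{CN} without its error terms. What we have not found elsewhere is the residue count, which passes directly from the rate constraints to a working decoder.

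Section II fixes the model. Section III states the theorem and the code, Section IV contains the proofs, and Section V compares the argument with the earlier ones.

\section{Preliminaries}

Fix nonnegative integers $e_{ij}$, $1\le i<j\le m$, not all zero, and a set $A\subseteq\mathcal{M}$ with $|A|\ge2$. For $B\subseteq\mathcal{M}$, put
\[
e(B)=\sum_{i<j,\ i,j\in B}e_{ij},\qquad |E|=e(\mathcal{M}).
\]
At blocklength $n$, terminals $i$ and $j$ hold a common string of $ne_{ij}$ bits. All $n|E|$ bits are independent and uniform. We write $X$ for the vector of all of them, $X_i$ for those held by terminal $i$, and $X_B=(X_i,\ i\in B)$. Bits are added modulo 2, and logarithms have base 2. The bits that no terminal outside $B$ holds are those of the pairs inside $B$, so
\begin{equation}\label{eq:ent}
H(X\mid X_{B^c})=n\,e(B).
\end{equation}

\textbf{Definition 1:} A \emph{communication} $\mathbf{F}$ is a finite sequence of public messages. Each has a sender $i$ and is a function of $X_i$ and the earlier messages. It is a \emph{linear noninteractive communication} (LC) if each message is a bit string that depends linearly on its sender's $X_i$ alone. The \emph{length} of an LC is its total number of bits.

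\textbf{Definition 2:} A random variable $K$ with range $\mathcal{K}$ is a \emph{perfect SK} for $A$, with communication $\mathbf{F}$, if $K$ is a function of $(X_a,\mathbf{F})$ for each $a\in A$ and
\[
H(K\mid\mathbf{F})=\log|\mathcal{K}|.
\]
The \emph{perfect SK capacity} $C(A)$ is the largest limit of $\frac1n\log|\mathcal{K}^{(n)}|$ over sequences of perfect SKs $K^{(n)}$, one for each blocklength.

\textbf{Definition 3:} A communication gives \emph{perfect omniscience} for $A$ if $X$ is a function of $(X_a,\mathbf{F})$ for each $a\in A$. Let $\lambda_n$ be the least length of an LC that does so at blocklength $n$, and let $OMN(A)=\limsup_n\lambda_n/n$.

\section{Results}

\subsection{The Capacity Theorem}

Let $\mathcal{R}(A)$ be the set of nonnegative real vectors $(R_1,\ldots,R_m)$ such that
\begin{equation}\label{eq:lp}
\sum_{i\in B}R_i\ \ge\ e(B)
\end{equation}
for every nonempty $B\subset\mathcal{M}$ with $B\nsupseteq A$. Let $\rho$ be the minimum of $\sum_iR_i$ over $\mathcal{R}(A)$.

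\vspace{0.1in}
{\em \textbf{Theorem 1} (Nitinawarat and Narayan \cite{NN})\textbf{:} For every PIN model and every $A\subseteq\mathcal{M}$ with $|A|\ge2$,
\[
C(A)=|E|-OMN(A)\quad\mbox{and}\quad OMN(A)=\rho .
\]
Linear noninteractive communication suffices to attain $C(A)$.}

\subsection{A Delay-and-Add Code for Perfect Omniscience}

The linear program defining $\rho$ has integer data, so it has a rational minimizer $(r_1/q,\ldots,r_m/q)$, with integers $r_i\ge0$ and $q\ge1$. Put
\[
r=\sum_i r_i=q\rho,\qquad N=q|E|,\qquad \ell=\lceil n/q\rceil .
\]
Cut the string of each pair $i,j$ into $qe_{ij}$ \emph{packets} of $\ell$ bits, padding with zeros if necessary. Number the packets $p=0,\ldots,N-1$ in any order. Write $x_p(0),\ldots,x_p(\ell-1)$ for the bits of packet $p$, and set $x_p(t)=0$ for all other integers $t$.

Terminal $i$ sends $r_i$ messages. Number the messages $s=0,\ldots,r-1$ in any order, and let $P_s$ be the set of packets held by the sender of message $s$. This message consists of the bits
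\begin{equation}\label{eq:code}
F_s(t)=\sum_{p\in P_s}x_p(t-pN^s),\qquad 0\le t<\ell+N^r .
\end{equation}
These messages form an LC of length
\begin{equation}\label{eq:len}
r(\ell+N^r)\ \le\ n\rho+c,
\end{equation}
where $c=r(1+N^r)$ does not depend on $n$.

\vspace{0.1in}
{\em \textbf{Proposition 2:} For every $n\ge1$, the messages (\ref{eq:code}) give perfect omniscience for $A$.}

\vspace{0.1in}
\textbf{Example:} Take $A=\mathcal{M}=\{1,2,3\}$ and all $e_{ij}=1$. Then $\rho=3/2$, and we may take $q=2$, $r_1=r_2=r_3=1$ and $N=6$. Let terminals 1 and 2 share packets 0 and 1, and let them send messages 0 and 1. After cancelling its own packets, terminal 3 is left with
\[
x_0(t)+x_1(t-1)\quad\mbox{and}\quad x_0(t)+x_1(t-6).
\]
The second sum reveals $x_0(0),\ldots,x_0(5)$. The first then reveals $x_1(0),\ldots,x_1(4)$, the second reveals $x_0(6),\ldots,x_0(10)$, and so on.

\section{Proofs}

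\textbf{Proof of Proposition 2:} A terminal $a\in A$ decodes each packet from left to right. Let $d_p$ be the number of bits of packet $p$ that it has so far. Initially $d_p=\ell$ if $a$ holds $p$, and $d_p=0$ otherwise. Suppose that the set $S=\{p:d_p<\ell\}$ of unfinished packets is nonempty. We show that $a$ can compute $x_p(d_p)$ for some $p\in S$.

\emph{At least $|S|$ messages involve $S$.} Let $B$ be the set of terminals that hold a packet in $S$. Then $a\notin B$, so (\ref{eq:lp}) applies to $B$. Both holders of each packet in $S$ lie in $B$. Hence the number of messages $s$ with $P_s\cap S\ne\emptyset$ is
\[
\sum_{i\in B}r_i\ \ge\ q\,e(B)\ \ge\ |S| .
\]

\emph{At most $|S|-1$ messages have a collision.} Say that $s$ has a collision if
\[
d_p+pN^s=d_{p'}+p'N^s
\]
for two distinct $p,p'\in S$. Let $k_s$ be the number of distinct residues modulo $N^s$ among the integers $d_p$, $p\in S$. Then
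\[
1=k_0\le k_1\le\cdots\le k_r\le|S| .
\]
In a collision, $d_p-d_{p'}=(p'-p)N^s$ with $0<|p'-p|<N$. Thus $d_p$ and $d_{p'}$ agree modulo $N^s$ but not modulo $N^{s+1}$, and so $k_s<k_{s+1}$. This can happen for at most $|S|-1$ values of $s$.

Therefore some message $s$ involves $S$ and has no collision. Choose $p\in P_s\cap S$ to minimize $t=d_p+pN^s$, and note that $t<\ell+N^r$. Every other $p'\in P_s\cap S$ has $t-p'N^s<d_{p'}$, and the packets outside $S$ are known in full. So $a$ knows every term of the sum $F_s(t)$ except $x_p(d_p)$, and obtains that bit by subtraction. \hfill$\blacksquare$

\vspace{0.1in}
\textbf{Proof of Theorem 1:} \emph{From omniscience to a key.} Let $\mathbf{F}=LX$ be an LC of length $\lambda_n$ that gives perfect omniscience for $A$. Row reduction of $L$ leaves at least $n|E|-\lambda_n$ free coordinates. Let $K^{(n)}$ consist of the bits of $X$ in these coordinates. Each terminal in $A$ recovers $X$, and hence $K^{(n)}$. Given $\mathbf{F}=f$, the vector $X$ is uniform on the solutions of $Lx=f$, and there is exactly one solution for each value of the free coordinates. So $K^{(n)}$ is uniform given $\mathbf{F}$, and is a perfect SK. By Proposition 2 and (\ref{eq:len}),
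\begin{equation}\label{eq:low}
\log|\mathcal{K}^{(n)}|\ \ge\ n|E|-\lambda_n\ \ge\ n(|E|-\rho)-c .
\end{equation}

\emph{Converse} (after \cite{CN}). Let $K$ be any perfect SK, with any communication $\mathbf{F}$. Form a list $Y_1,Y_2,\ldots$ consisting of the messages in order, then $K$, then $X_1,\ldots,X_m$. Assign each message to its sender and each $X_i$ to terminal $i$, leaving $K$ unassigned. Writing $Y_{<u}$ for the entries before $Y_u$, put
\[
R_i=\frac1n\sum_{Y_u\ \mathrm{assigned\ to}\ i}H(Y_u\mid Y_{<u})\ \ge\ 0.
\]
The list and $X$ determine each other, so the chain rule gives
\[
n|E|=H(K\mid\mathbf{F})+n\sum_iR_i .
\]
If $B\nsupseteq A$, then $B^c$ contains a terminal of $A$. Hence $K$, like every entry assigned to a terminal of $B^c$, is a function of $X_{B^c}$ and the entries before it. By (\ref{eq:ent}) and the chain rule,
\[
n\,e(B)=\sum_uH(Y_u\mid Y_{<u},X_{B^c})\ \le\ n\sum_{i\in B}R_i .
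\]
Thus $(R_1,\ldots,R_m)\in\mathcal{R}(A)$, so $\sum_iR_i\ge\rho$ and
\begin{equation}\label{eq:up}
\log|\mathcal{K}|=H(K\mid\mathbf{F})\ \le\ n(|E|-\rho).
\end{equation}

By (\ref{eq:low}) and (\ref{eq:up}), $n\rho\le\lambda_n\le n\rho+c$, whence $OMN(A)=\rho$. The same two inequalities show that $C(A)=|E|-\rho$, and that the keys $K^{(n)}$, which use an LC, attain this rate. \hfill$\blacksquare$

\section{Discussion}

The simplification lies in Proposition 2. The two steps in the proof of Theorem 1 are known, and are written out so that nothing rests on a citation. In comparison with \cite{CW,Mil}, the auxiliary network, the multicast theorem and the large field all disappear. The random coding argument of \cite{NN} can itself be written compactly, so there the saving is more in tools than in lines. We need no code ensemble, probability estimate, enumeration of null vectors or slack in the rates.

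The proof of recoverability is also the decoder. It takes at most $N\ell$ steps, each consisting of $O(rN)$ operations on bits and positions. For a fixed network, encoding and decoding therefore take $O(n)$ such operations. The key is a subset of the source bits, whose positions are computed once, before any data arrive. The linear-time algorithm of \cite{NN} packs Steiner trees and can miss capacity when $A\ne\mathcal{M}$. The code (\ref{eq:code}), with the key taken from its free coordinates, attains capacity for every $A$.

We never used that a bit has exactly two holders. If bits are held by arbitrary nonempty sets of terminals, let $e(B)$ count the bits per unit time all of whose holders lie in $B$. Both proofs then apply as written. They give an explicit capacity-achieving scheme for every such hypergraphical source, whose capacity was already known \cite{CN,Mil,Chan}.

The cost of the short argument is the constant $c$, which is exponential in $r$. It has no effect on Theorem 1, but random codes and the schemes of \cite{CW,Mil,MCS} are better at small blocklengths. We do not know whether explicit delays of size polynomial in $N$ and $r$ would serve equally well.

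\begin{thebibliography}{99}

\bibitem{NN} S. Nitinawarat and P. Narayan, ``Perfect omniscience, perfect secrecy and Steiner tree packing,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010; arXiv:1008.1079.

\bibitem{CN} I. Csisz\'ar and P. Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, pp.~3047--3061, 2004.

\bibitem{CW} T. A. Courtade and R. D. Wesel, ``Coded cooperative data exchange in multihop networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, pp.~1136--1158, 2014; arXiv:1203.3445.

\bibitem{Mil} N. Milosavljevic, S. Pawar, S. El Rouayheb, M. Gastpar and K. Ramchandran, ``Data exchange problem with helpers,'' arXiv:1202.1612, 2012.

\bibitem{Chan} C. Chan, ``Linear perfect secret key agreement,'' in \emph{Proc. IEEE Inf. Theory Workshop}, Paraty, Brazil, 2011, pp.~723--726.

\bibitem{MCS} M. Mukherjee, S. Chatterjee and A. Sethi, ``Perfect secret key generation for a class of hypergraphical sources,'' arXiv:2601.10697, 2026.

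\bibitem{GK} S. Gollakota and D. Katabi, ``ZigZag decoding: Combating hidden terminals in wireless networks,'' in \emph{Proc. ACM SIGCOMM}, 2008.

\bibitem{SG} C. W. Sung and X. Gong, ``A ZigZag-decodable code with the MDS property for distributed storage systems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{FYX} X. Fu, S. Yang and Z. Xiao, ``Decoding and repair schemes for shift-XOR regenerating codes,'' arXiv:1907.05058, 2019.

\bibitem{HJVX} T. Ho, S. Jaggi, S. Vyetrenko and L. Xia, ``Universal and robust distributed network codes,'' in \emph{Proc. IEEE INFOCOM}, 2011; arXiv:1008.0045.

\bibitem{ANP} P. Almeida, D. Napp and R. Pinto, ``A new class of superregular matrices and MDP convolutional codes,'' arXiv:1303.3807, 2013.

\bibitem{YN} C. Ye and P. Narayan, ``Secret key and private key constructions for simple multiterminal source models,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

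\end{thebibliography}

\end{document}
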